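\documentclass[11pt]{article}

\usepackage[letterpaper,margin=1in]{geometry}
\usepackage[T1]{fontenc}
\usepackage{lmodern}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[ruled,vlined,linesnumbered]{algorithm2e}
\usepackage[hidelinks]{hyperref}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\theoremstyle{remark}
\newtheorem{remark}{Remark}

\newcommand{\E}{\mathbb E}
\newcommand{\bF}{\mathbb F}
\newcommand{\Prb}{\mathbb P}
\newcommand{\OPT}{\operatorname{OPT}}
\newcommand{\opt}{\operatorname{opt}}
\newcommand{\ALG}{\mathrm{ALG}}
\newcommand{\eu}{\mathrm e}
\DontPrintSemicolon

\title{The Strong Secretary Conjecture for Linear Matroids\\
Follows from Steinitz Exchange}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We give a short proof that, on linear matroids, an ordinal secretary
algorithm can accept every element of the greedy basis with probability at
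least $1/\eu$, even if the vectors are revealed only as they arrive. The
earlier proofs use linear programs, minimax and uncrossing, or an auxiliary
process in continuous time. Ours keeps one list of vectors linearly
independent, and its only tool is the Steinitz exchange step. The resulting
algorithm is deterministic and works over every field. The same argument
recovers the $1/\eu$ guarantees for XOS valuations and group arrivals.
\end{abstract}

\section{Introduction}
\label{sec:intro}

In the \emph{Matroid Secretary Problem} of Babaioff, Immorlica, and
Kleinberg~\cite{BIK}, the $n$ elements of a matroid with ground set $E$ are
presented in uniformly random order. Each one shows a nonnegative weight
$w(e)$, fixed beforehand, and is accepted or rejected at once and for good.
The set $\ALG$ of accepted elements has to be independent. Ties are settled
by a total order on $E$ chosen in advance, and ``heavier'' always refers to
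the resulting strict order. For $X\subseteq E$, the \emph{greedy basis}
$\OPT(X)$ consists of those elements of $X$ that are not spanned by heavier
elements of $X$. It is a maximum-weight independent subset of $X$.

In the \emph{online-representation model}, independence means linear
independence of vectors $(v_e)_{e\in E}$ in a vector space $V$ over a
field~$\bF$. The algorithm starts out knowing $n$ and $\bF$, and it sees
$v_e$ when $e$ arrives. Its computation is unrestricted. It is
\emph{ordinal} if all it does with the weights is compare them.

\begin{theorem}\label{thm:main}
Over every field, the online-representation model admits a deterministic
ordinal algorithm whose output $\ALG$ is always independent and for which
\[
\Prb[e\in\ALG]\ge 1/\eu\qquad\text{for all }e\in\OPT(E).
\]
In particular, $\E[w(\ALG)]\ge w(\OPT(E))/\eu$.
\end{theorem}

With a randomized algorithm, this is the main theorem of B\'erczi, Dughmi,
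Livanos, Soto, and Verdugo~\cite{BDLSV}, who state it for finite fields and
extend it to all fields in a remark. It covers linear matroids known in
advance, since a representation can then be fixed before the first arrival.
Our contribution is a simpler proof, which also removes the randomness.

The idea is to treat all arrival orders of an observed set as a single
problem in linear algebra. An order is described by the relative ranks of
its arrivals, so the orders correspond to the cells of a grid. In each cell
we write the vectors accepted under that order. We require that no
nontrivial linear combination of these entries sums to zero along every
line of the grid. With a sample of size $k$ and $i$ observed elements, the
zero-sum arrays take up a fraction $k/i$ of the total dimension, and this
is exactly the probability with which we need to accept the next element.
When that element arrives, we use zero-sum arrays as placeholders for it,
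and exchange them one at a time for arrays supported on a single cell. The
cells obtained in this way are the orders under which we accept.

Section~\ref{sec:algorithm} gives the algorithm and derives
Theorem~\ref{thm:main} from one lemma, which Section~\ref{sec:feasibility}
proves. Section~\ref{sec:xos} treats XOS valuations and groups, and is not
needed for Theorem~\ref{thm:main}. No result from the secretary literature
is used in the proofs.

\subsection{Related Work}

The rank-one problem goes back to Lindley~\cite{Lindley} and
Dynkin~\cite{Dynkin}. For guarantees that hold for each optimal element
separately, and for results on special classes of matroids, see Soto,
Turkieltaub, and Verdugo~\cite{STV}.

\paragraph{Proofs for linear matroids.}
The closest works are~\cite{BDLSV} and the independent paper of Abdi,
Banihashem, Hajiaghayi, and Mittal~\cite{ABHM} on known linear matroids.
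Both maintain one inequality for every subspace, bounding the expected
dimension in which it meets the accepted span. The acceptance probabilities
solve a linear program. Its feasibility is proved by a minimax argument, an
uncrossing of the dual solution to a chain of subspaces, and a construction
and estimate for each chain. Infinite fields require a further reduction.
Lemma~\ref{lem:exchange} below replaces all of these steps.

\paragraph{Proofs for arbitrary matroids.}
Singla~\cite{Singla} obtained the constant $1/4$ for all matroids by a
short argument, and Chan, Lin, and Wang~\cite{CLW} raised it to about
$1/3.1462$. Huang~\cite{Huang} reached $1/\eu$. The papers
\cite{ABHM,Huang,Singla} were then merged, with several proofs simplified,
in~\cite{ABHHMS}. This route to $1/\eu$ designs an auxiliary survival
process in continuous time, proves by induction a pointwise inequality
between its law and its law in a contraction of the matroid, and matches
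its evolution in time with that of an online rule. It gives more than we
do, since it applies to every matroid and runs in expected polynomial time.
Our proof needs the vectors, and our algorithm, like the one
in~\cite{BDLSV}, is not efficient. In return, there is no distribution over
accepted sets to design or estimate.

\paragraph{Ideas taken from earlier work.}
The outer framework is that of~\cite{ABHM,BDLSV}: recurse over all subsets
of the observed set, accept an element of the current greedy basis with the
rank-one probability $k/(i-1)$, and finish with the classical harmonic sum.
Those papers also use the independence of the greedy basis to close their
induction. Our invariant is a certificate for theirs
(Remark~\ref{rem:dimension}). It was suggested by the theory of
noncommutative rank, where inequalities over all subspaces are certified by
one rank condition on a tensor blow-up~\cite{GGOW,IQS}. Encoding an order by
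relative ranks is standard, the zero-sum arrays are the products of
parity-check codes of Elias~\cite{Elias}, and the exchange step is the one
in the textbook lemma of Steinitz. To our knowledge, the invariant and the
proof of Lemma~\ref{lem:exchange} are new.

\section{The Independence-Invariant Algorithm}
\label{sec:algorithm}

Fix an integer $k$ with $1\le k<n$. The algorithm rejects the first $k$
arrivals. We write $[t]=\{1,\dots,t\}$, and $X+e$ and $X-e$ for adding and
removing an element.

\subsection{The Independence Invariant}

For $k\le i\le n$, consider the grid
\[
R_i=[k+1]\times[k+2]\times\dots\times[i].
\]
Thus $R_k$ contains only the empty tuple, and $R_i=R_{i-1}\times[i]$ for
$i>k$. The \emph{pattern} of the first $i$ arrivals is the tuple
$r=(r_{k+1},\dots,r_i)\in R_i$ such that arrival $t$ is the $r_t$-th
heaviest of the first $t$ arrivals. A uniformly random order of a fixed
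$i$-element set has a uniformly random pattern. Indeed, $r_i$ identifies the
last element, $r_{i-1}$ then identifies the one before it, and so on, so
each pattern comes from exactly $k!$ orders.

An \emph{array} is a function $R_i\to V$, and a \emph{scalar array} is a
function $R_i\to\bF$. A \emph{line} of $R_i$ is obtained by letting one
coordinate vary and fixing the others. An array of either kind is
\emph{balanced} if its entries sum to zero on every line. (The grid $R_k$
has no lines, so all arrays on it are balanced.) Let $Z_i$ be the vector
space of balanced arrays $R_i\to V$. For a scalar array $u$ and $v\in V$, we
write $uv$ for the array $r\mapsto u(r)v$, which is balanced if $u$ is. Let
$\delta_r$ be the scalar array that is $1$ at $r$ and $0$ elsewhere.

The number of patterns in $R_i$ with no coordinate equal to $1$ is
\begin{equation}\label{eq:count}
m_i=\prod_{t=k+1}^{i}(t-1)=\frac{k}{i}\,|R_i|.
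\end{equation}
Each such pattern $s$ gives a scalar array
\begin{equation}\label{eq:basis}
u_s(r)=\prod_{t=k+1}^{i}\bigl(\mathbf 1[r_t=s_t]-\mathbf 1[r_t=1]\bigr).
\end{equation}
It is balanced, because the factor with index $t$ sums to zero over
$r_t\in[t]$. These $m_i$ arrays are linearly independent, because $u_s$
agrees with $\delta_s$ on the patterns with no coordinate equal to~$1$.

A \emph{table} for a set $X\subseteq E$ of size $i\ge k$ assigns a subset
$A_X(r)\subseteq X$ to each $r\in R_i$. This will be the accepted set after
the elements of $X$ have arrived with pattern $r$. The \emph{Independence
Invariant} is the following condition:
\begin{equation}\label{eq:invariant}
\text{the list }\bigl(\delta_r v_a : r\in R_i,\ a\in A_X(r)\bigr)
\text{ is linearly independent modulo }Z_i.
\end{equation}
That is, a linear combination of this list is balanced only if all its
coefficients are zero. The invariant forces each set $A_X(r)$ to be
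independent, since a relation $\sum_a c_av_a=0$ on that set makes
$\sum_a c_a\delta_rv_a$ the zero array, which is balanced.

\subsection{The Acceptance Sets and the Algorithm}

We build the tables by recursion on $|X|$. For $|X|=k$, the single entry of
$A_X$ is the empty set, and \eqref{eq:invariant} holds because the list is
empty. For $|X|=i>k$, let $e_1,\dots,e_i$ be the elements of $X$ from
heaviest to lightest. The pattern $(r,j)\in R_{i-1}\times[i]$ says that
$X-e_j$ arrived with pattern $r$ and was followed by~$e_j$. Given
\emph{acceptance sets} $T_1,\dots,T_i\subseteq R_{i-1}$, we put
\begin{equation}\label{eq:recursion}
A_X(r,j)=
\begin{cases}
A_{X-e_j}(r)+e_j & \text{if } r\in T_j,\\
A_{X-e_j}(r) & \text{otherwise.}
\end{cases}
\end{equation}
Suitable acceptance sets are supplied by the next lemma, which is proved in
Section~\ref{sec:feasibility}.

\begin{lemma}\label{lem:exchange}
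Suppose that the tables $A_{X-e_1},\dots,A_{X-e_i}$ satisfy the Independence
Invariant. Then there are acceptance sets, with $|T_j|=m_{i-1}$ if
$e_j\in\OPT(X)$ and $T_j=\emptyset$ otherwise, for which the table
\eqref{eq:recursion} satisfies it too.
\end{lemma}

Let $(T_1(X),\dots,T_i(X))$ be the lexicographically first such choice, and
use it to define $A_X$. By induction, all tables satisfy
\eqref{eq:invariant}, and the table and acceptance sets of $X$ depend only
on the vectors of $X$ listed from heaviest to lightest. They are therefore
available once $X$ has been observed, and do not depend on the order in
which it arrived.

\begin{algorithm}[ht]
\caption{Deterministic Linear Matroid Secretary}
\label{alg:online}
Reject the first $k$ arrivals\;
\For{$i=k+1,\dots,n$}{
  Let $X$ be the set of the first $i$ arrivals, and let $(r,j)$ be their
  pattern\;
  Compute $T_j(X)$ by the recursion above\;
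  Accept arrival $i$ if and only if $r\in T_j(X)$\;
}
\end{algorithm}

\begin{lemma}\label{lem:algorithm}
Algorithm~\ref{alg:online} keeps its accepted set independent. If $|X|=i>k$
and $e\in\OPT(X)$, then, given that the first $i$ arrivals form the set $X$
and end with $e$, it accepts $e$ with probability $k/(i-1)$.
\end{lemma}

\begin{proof}
By \eqref{eq:recursion} and induction, after a set $X$ of at least $k$
elements has arrived, the accepted set is the entry of $A_X$ at the observed
pattern. It is independent by \eqref{eq:invariant}. For the second claim,
let $e=e_j$. Under the conditioning, the order of $X-e$ is uniform, so its
pattern is uniform in $R_{i-1}$. By \eqref{eq:count}, it lies in $T_j(X)$
with probability $m_{i-1}/|R_{i-1}|=k/(i-1)$.
\end{proof}

\subsection{The \texorpdfstring{$1/\eu$}{1/e} Guarantee}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
Fix $e\in\OPT(E)$. For $n\le2$, accept the first arrival if its vector is
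nonzero, and nothing else. This selects $e$ with probability at least $1/2$.

For $n\ge3$, put $x=n/\eu$ and run Algorithm~\ref{alg:online} with
$k=\lfloor x\rfloor$. The elements heavier than $e$ do not span it, so
$e\in\OPT(X)$ whenever $e\in X$. The position of $e$ is uniform in $[n]$, so
Lemma~\ref{lem:algorithm} gives
$\Prb[e\in\ALG]=\frac1n\sum_{i=k+1}^n\frac{k}{i-1}$. The first term of the
sum is $1$. Bounding the others by an integral, and then using
$\ln y\le y-1$ and $k\le x<k+1$, we get
\begin{equation}\label{eq:harmonic}
\sum_{i=k+1}^n\frac{k}{i-1}
\ge 1+k\ln\frac{n}{k+1}
= 1+k-k\ln\frac{k+1}{x}
\ge 1+k-\frac kx\,(k+1-x)
\ge x.
\end{equation}
Hence $\Prb[e\in\ALG]\ge 1/\eu$. The bound on $\E[w(\ALG)]$ follows because
the weights are nonnegative.
\end{proof}

\section{Feasibility via Exchange}
\label{sec:feasibility}

An array $f$ on $R_i=R_{i-1}\times[i]$ consists of $i$ \emph{slices}
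$f_j=f(\cdot,j)$, each an array on $R_{i-1}$. By definition, $f$ is balanced
exactly when every slice is balanced and $f_1+\dots+f_i=0$. For an array $g$
on $R_{i-1}$, let $g^{(j)}$ be the array on $R_i$ whose $j$-th slice is $g$
and whose other slices are zero.

\begin{proof}[Proof of Lemma~\ref{lem:exchange}]
Form a list of arrays on $R_i$ with two kinds of members:
\begin{itemize}
\item the \emph{old arrays} $(\delta_rv_a)^{(j)}$, for $j\in[i]$,
      $r\in R_{i-1}$, and $a\in A_{X-e_j}(r)$;
\item the \emph{placeholders} $(u_sv_{e_j})^{(j)}$, for each
      $e_j\in\OPT(X)$ and each of the $m_{i-1}$ scalar arrays $u_s$ on
      $R_{i-1}$ given by \eqref{eq:basis}.
\end{itemize}

\emph{Step 1: the list is linearly independent modulo $Z_i$.}
Suppose that a linear combination $f$ of the list is balanced. Write its
slices as
\[
f_j=g_j+h_jv_{e_j},
\]
where $g_j$ is the contribution of the old arrays, $h_j$ is a linear
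combination of the $u_s$, and $h_j=0$ if $e_j\notin\OPT(X)$. Both $f_j$ and
$h_jv_{e_j}$ are balanced, so $g_j$ is balanced. By the invariant for
$A_{X-e_j}$, all coefficients in $g_j$ are zero. Since the slices of $f$ sum
to zero, we are left with
\[
\sum_{j:\,e_j\in\OPT(X)}h_j(r)\,v_{e_j}=0\qquad\text{for every }r\in R_{i-1}.
\]
The set $\OPT(X)$ is independent, so every $h_j$ is zero. The $u_s$ are
linearly independent, so the coefficients of the placeholders are zero as
well.

\smallskip
\emph{Step 2: exchange the placeholders one at a time.}
Start with all $T_j$ empty. Take a placeholder $(u_sv_{e_j})^{(j)}$ that is
still in the list, and let $H$ be the span of $Z_i$ and the other members of
the current list. The placeholder lies outside $H$, and
\[
(u_sv_{e_j})^{(j)}=\sum_{r\in R_{i-1}}u_s(r)\,(\delta_rv_{e_j})^{(j)}.
\]
Hence $(\delta_rv_{e_j})^{(j)}\notin H$ for some $r$. Put this array in
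place of the placeholder, and add $r$ to $T_j$. The list stays independent
modulo $Z_i$. The pattern $r$ is new to $T_j$, since otherwise
$(\delta_rv_{e_j})^{(j)}$ would already have been in the list, and so in~$H$.

When no placeholder remains, the sets $T_j$ have the required sizes. As
$(\delta_rv)^{(j)}=\delta_{(r,j)}v$, the final list is precisely the list in
\eqref{eq:invariant} for the table \eqref{eq:recursion}.
\end{proof}

The proof of Theorem~\ref{thm:main} is now complete. Two remarks relate it
to~\cite{BDLSV}.

\begin{remark}\label{rem:dimension}
Condition \eqref{eq:invariant} implies all the subspace inequalities
of~\cite{ABHM,BDLSV} at once. Let $W_r$ be the span of the vectors of
$A_X(r)$, and let $L$ be a finite-dimensional subspace of $V$. Among the
arrays $R_i\to L$, the balanced ones form a space of dimension at least
$m_i\dim L$. By \eqref{eq:invariant}, no nonzero array $f$ in this space has
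$f(r)\in W_r\cap L$ for all $r$. Counting dimensions gives
\[
\frac1{|R_i|}\sum_{r\in R_i}\dim(W_r\cap L)\le\Bigl(1-\frac ki\Bigr)\dim L.
\]
\end{remark}

\begin{remark}
We never used that $\bF$ is commutative, so Theorem~\ref{thm:main} also
holds for left vector spaces over a division ring. We do not recover the
further extension in~\cite[Section~4]{BDLSV} to all matroids with a finitary
modular extension, since some of these have no such representation.
\end{remark}

\section{XOS Valuations and Group Arrivals}
\label{sec:xos}

In \emph{XOS Matroid Secretary}~\cite{BDLSV}, the random order is on a set
$N$ of $n$ agents, whose labels we take to be totally ordered. Agent $a$
shows a set $E_a\subseteq E$, the vectors of $E_a$, and a valuation on the
subsets of $E_a$ that is a maximum of finitely many nonnegative additive
functions. It must at once be given a subset of $E_a$, its \emph{bundle}.
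An allocation is feasible if the bundles are disjoint and have an
independent union. Let $\opt(X)$ be the largest total value of a feasible
allocation to $X\subseteq N$. \emph{Group Matroid Secretary} is the case in
which the sets $E_a$ partition $E$ and the value of a bundle is its weight.
The following guarantees are proved in~\cite[Section~5]{BDLSV} for a
randomized algorithm.

\begin{theorem}\label{thm:xos}
Over every field, XOS Matroid Secretary has a deterministic algorithm whose
allocation is always feasible and has expected value at least
$\opt(N)/\eu$. In the case of groups, it can be made to select each element
of $\OPT(E)$ with probability at least $1/\eu$.
\end{theorem}

\begin{proof}
For each $X\subseteq N$, fix an optimal allocation $(B_a(X))_{a\in X}$ by a
rule that looks only at the labels and data of the agents in $X$. For
groups, take $B_a(X)=E_a\cap\OPT(\bigcup_{b\in X}E_b)$.

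Let $n\ge3$ and $k=\lfloor n/\eu\rfloor$. Define patterns using the order of
the labels, and list $X$ in that order as $a_1,\dots,a_i$. A table entry is
now the multiset of all elements handed out. Condition \eqref{eq:invariant},
read with multiplicities, excludes both repetitions and dependencies, so it
implies feasibility. We use one acceptance set $T_e\subseteq R_{i-1}$ for
each element $e$ of the disjoint union $B=\bigcup_{a\in X}B_a(X)$. Under
the pattern $(r,j)$, agent $a_j$ receives $\{e\in B_{a_j}(X):r\in T_e\}$,
and $A_X(r,j)$ is $A_{X-a_j}(r)$ together with this bundle.

Repeat the proof of Lemma~\ref{lem:exchange} with the placeholders
$(u_sv_e)^{(j)}$ for $j\in[i]$ and $e\in B_{a_j}(X)$. In Step~1 the slices
are $f_j=g_j+\sum_{e\in B_{a_j}(X)}h_ev_e$. Again each $g_j$ is balanced, so
its coefficients are zero. Then $\sum_{e\in B}h_e(r)v_e=0$ for all $r$, and
the independence of $B$ gives $h_e=0$. Step~2 preserves the invariant and
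yields $|T_e|=m_{i-1}$ for all $e\in B$. Thus, given that the first $i>k$
agents form the set $X$ and end with $a$, each element of $B_a(X)$ is handed
to $a$ with probability $k/(i-1)$.

The rest is the calculation of~\cite{BDLSV,KRTV}. Among the additive
functions defining the valuation of $a$, take one that attains the maximum
at $B_a(X)$. It shows that $a$ receives, in expectation, at least $k/(i-1)$
times its value for $B_a(X)$. Averaged over $a\in X$, this is
$\frac{k}{i-1}\opt(X)/i$. For a uniformly random $i$-element set $X$,
restricting an optimal allocation for $N$ gives
$\E[\opt(X)]\ge\frac in\opt(N)$. Position $i$ therefore contributes at least
$\frac{k}{i-1}\opt(N)/n$, and \eqref{eq:harmonic} gives the first claim. For
groups, an element of $\OPT(E)\cap E_a$ lies in $B_a(X)$ whenever $a\in X$,
so \eqref{eq:harmonic} gives the second.

For $n\le2$, hand $B_a(\{a\})$ to the first agent $a$ and nothing to any
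other. Both claims then hold with $1/n$ in place of $1/\eu$.
\end{proof}

\section*{AI Methodology}

The proof was found, and this note written, by an AI model. The ideas it
takes from other work are listed in Section~1.1. The arguments have not been
refereed or formally verified.

\end{document}
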